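# A short proof that factorization systems are double categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Štěpán proved that strict and orthogonal factorization systems are equivalent to two explicitly axiomatized classes of double categories. We give a short, self-contained proof of both equivalences. We present the category of corners by generators and relations and solve its word problem by letting the generators act on corners. Uniqueness of factorizations is then one application of the joint monicity axiom, and the description of the isomorphisms follows from uniqueness. The proof also shows that most of the "bicartesian" axiom is redundant.

## 1. Known results and what is new

Rosebrugh and Wood [RW] identified strict factorization systems with distributive laws between categories. Štěpán [S1, §3] proved the equivalences

$$\mathrm{SFS}\simeq\mathrm{CodDiscr},\qquad \mathrm{OFS}\simeq\mathrm{FactDbl},$$

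stated precisely in §2, using an extension of Weber's category of corners [W]. The second is the main result. His proof, also presented in [S2], is the simplest one I know.

Juran [J] proved an ∞-categorical analogue by bisimplicial methods. His double categories are complete in both directions, so vertical and horizontal equivalences agree by definition, and his characterization does not use Štěpán's axioms. Buckley and Garner [BG, §5] give a different description of factorization systems, by distributive laws between two double categories.

This paper gives a simpler proof of Štěpán's theorem, with the same axioms and the same functors. There are three simplifications.

1. **No composition of corners has to be constructed.** The original proof develops crossed double categories and defines a product on classes of corners, which must be well defined, unital and associative. We start from a presented category and let its generators act on corners. One lemma then gives the category of corners, its equality relation and its commutative squares, in both the strict and the orthogonal case.

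2. **Uniqueness needs no pasting diagrams.** The original proof compares three 2-cells and applies joint monicity at an auxiliary corner. We show that the two equations defining an endomorphism of a factorization directly supply the two squares in the joint monicity axiom.

3. **Invertible corners need not be classified.** The original proof establishes $E\cap M=\{\text{isomorphisms}\}$ through three lemmas, including a diagrammatic classification of invertible corners. We prove uniqueness first and deduce this equality in a few lines.

In §5 we also show that the four clauses of the bicartesian axiom (existence and uniqueness, in two directions) can be replaced by a single existence clause.

**Credit.** Proving a normal form by acting on normal forms is van der Waerden's trick [vdW]. The presentation is recorded in [S1, §4.2] as a description of the codescent object, but is not used there to prove the theorem. Its analogue for double groupoids is the diagonal groupoid of Andruskiewitsch and Natale [AN]. The term "core" comes from Brown and Mackenzie [BM]. The symmetry argument in §3 and the routine Steps 1–3 of §4 are condensed from [S1]. No result of these papers is assumed.

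## 2. Definitions and statement

All categories are small relative to a fixed universe. Double categories and double functors are strict.

### Factorization systems

Let $E$ and $M$ be wide subcategories of a category $C$. A *factorization* of $f$ is a pair $(m,e)$ with $m\in M$, $e\in E$ and $f=me$. A *comparison* $(m,e)\to(m',e')$ is a morphism $t$ of $C$ with $te=e'$ and $m't=m$.

The triple $(C,E,M)$ is a *strict factorization system* if every morphism has exactly one factorization. It is an *orthogonal factorization system* if

- every morphism has a factorization;
- there is exactly one comparison from any factorization of a morphism to any factorization of the same morphism;
- $E\cap M$ is the class of isomorphisms of $C$.

With functors preserving both classes, these form the categories $\mathrm{SFS}$ and $\mathrm{OFS}$.

### Double categories

We write $\alpha:(v,g)\Rightarrow(h,u)$ for a square

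$$\begin{array}{ccc}
\bullet&\xrightarrow{\ g\ }&\bullet\\
{\scriptstyle u}\big\downarrow&\alpha&\big\downarrow{\scriptstyle v}\\
\bullet&\xrightarrow[\ h\ ]{}&\bullet
\end{array}$$

and call $\alpha$ a *filler* of $(v,g)$. Pairs are written in the order of composition, so the square should be read as "$vg=hu$". The word *corner* always means a bottom-left pair such as $(h,u)$.

Pasting $\beta:(v',h)\Rightarrow(h',u')$ below $\alpha$, or $\delta:(u,g')\Rightarrow(h'',u'')$ to its left, gives

$$\beta\circ\alpha:(v'v,g)\Rightarrow(h',u'u),\qquad \alpha*\delta:(v,gg')\Rightarrow(hh'',u'').$$

The identity squares are $1_h:(1,h)\Rightarrow(h,1)$ and $1^u:(u,1)\Rightarrow(1,u)$. A *core square* is a square of the form $(1,1)\Rightarrow(\psi,\theta)$.

A double category is *codomain-discrete* if every top-right pair $(v,g)$ has exactly one filler. It is a *factorization double category* if it satisfies the following axioms. Edges are always assumed to have matching endpoints.

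- **(F) Filling.** Every top-right pair has a filler.
- **(B) Every square is bicartesian.** If $\lambda$ and $\alpha$ fill the same pair, then
  - **(B1)** $\alpha=\varepsilon\circ\lambda$ for a unique square $\varepsilon$ with identity right edge;
  - **(B2)** $\alpha=\lambda*\delta$ for a unique square $\delta$ with identity top edge.
- **(I) Invariance.** There is exactly one square with any prescribed
  - **(I1)** invertible top edge, invertible bottom edge and arbitrary right edge;
  - **(I2)** invertible left edge, invertible right edge and arbitrary bottom edge.
- **(JM) Joint monicity.** Let $(m,e)$ be a corner. If two core squares $(1,1)\Rightarrow(\psi_i,\theta_i)$, $i=1,2$, satisfy $\theta_1e=\theta_2e$ and $m\psi_1=m\psi_2$, then $\theta_1=\theta_2$ and $\psi_1=\psi_2$.

With double functors, these two classes form the categories $\mathrm{CodDiscr}$ and $\mathrm{FactDbl}$. Both classes satisfy (F) and (B1).

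*Remark on the definition.* In [S1], "bicartesian" is defined as "opcartesian in both directions" and is then spelled out as (B). Given (F), the two forms of the axiom agree. Indeed, $\lambda:(v,g)\Rightarrow(h,u)$ is opcartesian when, for every $w$, the map $-\circ\lambda$ is a bijection from the fillers of $(w,h)$ to those of $(wv,g)$. Axiom (B1) is the case $w=1$. For general $w$, choose a filler $\mu$ of $(w,h)$. By (B1), both $-\circ\mu$ and $-\circ(\mu\circ\lambda)$ are bijections onto the relevant sets of fillers, so $-\circ\lambda$ is too. The other direction is the same.

### The two functors

For a triple $(C,E,M)$, let $D(C)$ be the double category with vertical arrows $E$, horizontal arrows $M$, and the commutative squares of $C$ as squares.

For corners in a double category $X$, write

$$(h,u)\sim(h',u')\quad\text{if there is a square }(1,h)\Rightarrow(h',\theta)\text{ with }\theta u=u'.$$

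For $X$ in either class above, the *category of corners* $\mathrm{Cnr}(X)$ has the objects of $X$. Its morphisms are the classes $[h,u]$ of corners under the equivalence relation generated by $\sim$. Composition is

$$[k,v]\,[h,u]=[kh_1,u_1u]\qquad\text{for any square }(v,h)\Rightarrow(h_1,u_1).\tag{1}$$

Its class $E$ consists of the morphisms $[1,u]$, and its class $M$ of the morphisms $[h,1]$. Double functors act on representatives. We do not assume that these formulas define a category; this will follow from §3.

**Theorem (Štěpán).** *The functors $D$ and $\mathrm{Cnr}$ are mutually inverse equivalences*

$$\mathrm{SFS}\simeq\mathrm{CodDiscr}\qquad\text{and}\qquad\mathrm{OFS}\simeq\mathrm{FactDbl}.$$

## 3. The word problem

For any double category $X$, let $P(X)$ be the category with the objects of $X$ and the following presentation. There is a generator $\bar u$ for each vertical arrow $u$ and a generator $\bar h$ for each horizontal arrow $h$. The relations say that $u\mapsto\bar u$ and $h\mapsto\bar h$ are functors, and that

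$$\bar v\bar g=\bar h\bar u\qquad\text{for every square }(v,g)\Rightarrow(h,u).$$

Equip $P(X)$ with the wide subcategories $E=\{\bar u\}$ and $M=\{\bar h\}$. This triple is functorial in $X$.

**Lemma.** *Suppose that $X$ satisfies (F) and the existence clause of (B1). Then:*

- **(a)** *every morphism of $P(X)$ has the form $\bar h\bar u$;*
- **(b)** *$\bar h\bar u=\bar h'\bar u'$ if and only if $(h,u)\sim(h',u')$;*
- **(c)** *$\bar v\bar g=\bar h\bar u$ if and only if there is a square $(v,g)\Rightarrow(h,u)$.*

*Proof.* **(a)** The morphisms $\bar h\bar u$ include the identities and the generators. By (F), they are closed under composition.

**(b)** The "if" direction follows from the relations. For the converse, we construct an action of $P(X)$ on classes of corners.

The relation $\sim$ is reflexive and transitive, by identity squares and vertical pasting. It is also symmetric. A square $\varepsilon:(1,h)\Rightarrow(h',\theta)$ fills the same pair as $1_h$, so $1_h=\varepsilon'\circ\varepsilon$ for some $\varepsilon':(1,h')\Rightarrow(h,\theta')$. Since $\theta'\theta=1$, this square shows that $(h',\theta u)\sim(h,u)$.

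Let $S(b)$ be the set of $\sim$-classes of corners ending at $b$. A horizontal arrow $k:b\to c$ and a vertical arrow $v:b\to c$ act as maps $S(b)\to S(c)$ by

$$k\cdot[h,u]=[kh,u],\qquad v\cdot[h,u]=[h_1,u_1u]\quad\text{for any filler }\lambda:(v,h)\Rightarrow(h_1,u_1).$$

To check that these maps are well defined, let $\varepsilon$ witness $(h,u)\sim(h',\theta u)$. For the first map, $1_k*\varepsilon$ witnesses $(kh,u)\sim(kh',\theta u)$. For the second, take any filler $\lambda':(v,h')\Rightarrow(h_2,u_2)$. Both $\lambda$ and $\lambda'\circ\varepsilon$ fill $(v,h)$, so (B1) gives $(h_1,u_1)\sim(h_2,u_2\theta)$. Hence $(h_1,u_1u)\sim(h_2,u_2\theta u)$. This proves independence of both the representative and the filler.

The horizontal action is clearly functorial. The vertical action is functorial because we may choose identity squares and vertical pastings as fillers. Finally, let $\alpha:(v,g)\Rightarrow(k,w)$ be a square. Given $[h,u]$, choose a filler $\lambda:(w,h)\Rightarrow(h_1,u_1)$. Then $\alpha*\lambda$ fills $(v,gh)$, and so

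$$v\cdot(g\cdot[h,u])=[kh_1,u_1u]=k\cdot(w\cdot[h,u]).$$

All the relations hold, so $S$ is a functor $P(X)\to\mathbf{Set}$. The morphism $\bar h\bar u$ sends $[1,1]$ to $[h,u]$, as one sees by using the filler $1^u$. This proves (b).

**(c)** The "if" direction is a defining relation. Conversely, suppose $\bar v\bar g=\bar h\bar u$, and choose a filler $\lambda:(v,g)\Rightarrow(h_1,u_1)$. By (b), some square $\varepsilon$ witnesses $(h_1,u_1)\sim(h,u)$. Then $\varepsilon\circ\lambda$ is the required square. ∎

By (a) and (b), the map $[h,u]\mapsto\bar h\bar u$ is a bijection from classes of corners to morphisms of $P(X)$. Under it, composition in $P(X)$ is formula (1). Thus $\mathrm{Cnr}(X)$ is a category, and we identify it with $P(X)$. This identification respects $E$ and $M$ and is natural in $X$.

## 4. Proof of the theorem

In a factorization double category, (B2) with $\lambda=1_h$ gives:

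$$\text{every square }(1,h)\Rightarrow(h',\theta)\text{ equals }1_h*\kappa\text{ for some core square }\kappa.\tag{2}$$

This is the only consequence of (B2) that we use.

### Step 1. $D$ takes values in the stated categories

The fillers of $(v,g)$ in $D(C)$ are the factorizations of $vg$. This settles the strict case and gives (F) in the orthogonal case. In the orthogonal case, comparisons are invertible by uniqueness, so they lie in $E\cap M$. We check the remaining axioms.

**(B)** A square $\varepsilon$ as in (B1) is exactly a comparison, lying in $E$, from the factorization $\lambda$ to the factorization $\alpha$. A square $\delta$ as in (B2) is exactly a comparison, lying in $M$, in the opposite direction. Each exists uniquely.

**(I)** The missing edge must be $h^{-1}vg$ in (I1) and $v^{-1}hu$ in (I2). These lie in $E$ and $M$ respectively, since both classes contain the isomorphisms.

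**(JM)** Since $\psi_i\theta_i=1$, both $\theta_i$ are comparisons $(m,e)\to(m\psi_1,\theta_1e)$, and both $\psi_i$ are comparisons in the opposite direction. So $\theta_1=\theta_2$ and $\psi_1=\psi_2$.

### Step 2. $P(D(C))\cong C$

Evaluating words gives a functor $P(D(C))\to C$, natural in $C$. It is the identity on objects and maps the two distinguished classes onto $E$ and $M$. It is full because factorizations exist.

By Lemma (a), it is faithful provided that $me=m'e'$ in $C$ implies $\bar m\bar e=\bar m'\bar e'$. In the strict case, $(m,e)=(m',e')$. In the orthogonal case, the comparison lies in $E$ and so shows that $(m,e)\sim(m',e')$.

### Step 3. $X\cong D(P(X))$

Let $X$ be codomain-discrete or a factorization double category. The generators give a double functor $X\to D(P(X))$, natural in $X$. It is the identity on objects and is surjective on both kinds of arrows. By Lemma (c), it is surjective on squares.

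It is injective on arrows. If $\bar v=\bar u$, Lemma (c) gives a square $(v,1)\Rightarrow(1,u)$. If $\bar g=\bar h$, it gives a square $(1,g)\Rightarrow(h,1)$. By discreteness, or by uniqueness in (I), these are identity squares. So $v=u$ and $g=h$, respectively.

It remains to show that squares $\alpha,\lambda:(v,g)\Rightarrow(h,u)$ with the same boundary are equal. This is immediate in the discrete case. Otherwise, (B1) and (2) give

$$\alpha=(1_h*\kappa)\circ\lambda$$

for a core square $\kappa:(1,1)\Rightarrow(\psi,\theta)$. Comparing boundaries gives $\theta u=u$ and $h\psi=h$. Applying (JM) to $\kappa$ and the identity core square gives $\theta=1$ and $\psi=1$. By (I1), $\kappa$ is an identity square, so $\alpha=\lambda$.

From now on we omit the bars.

### Step 4. $P(X)$ is a factorization system

Factorizations exist by Lemma (a). If $X$ is codomain-discrete, the only filler of $(1,h)$ is $1_h$. Then $\sim$ is equality, and factorizations are unique by Lemma (b).

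Now let $X$ be a factorization double category. Lemma (b) and (2) give:

$$\text{if }me=m'e',\text{ some core square }(1,1)\Rightarrow(\psi,\theta)\text{ has }\theta e=e'\text{ and }m\psi=m'.\tag{3}$$

**Comparisons exist.** In (3) we have $\psi\theta=1$ in $P(X)$. So $\theta\in E$ is a comparison $(m,e)\to(m',e')$, and $\psi\in M$ is a comparison in the opposite direction. Exchanging the two factorizations also gives a comparison $(m,e)\to(m',e')$ lying in $M$.

**Comparisons are unique.** Let $t=hu$ be a comparison from $(m,e)$ to itself. Its two defining equations read

$$1\cdot e=h\cdot(ue),\qquad m\cdot 1=(mh)\cdot u.$$

Applying (3) to each gives core squares

$$(1,1)\Rightarrow(h,\theta)\ \text{ with }\ \theta e=ue,\qquad (1,1)\Rightarrow(\psi,u)\ \text{ with }\ m\psi=mh.$$

These are exactly the hypotheses of (JM). Hence $u=\theta$, and $t=h\theta=1$.

Now let $s,s'$ be parallel comparisons, and choose a comparison $r$ in the opposite direction. Then $rs=1$ and $s'r=1$, so $s'=s'rs=s$. Thus comparisons are unique and invertible. Since one can be found in $E$ and one in $M$, *every comparison lies in $E\cap M$*.

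**$E\cap M$ is the class of isomorphisms.** Any $f\in E\cap M$ is a comparison $(f,1)\to(1,f)$, so it is invertible.

Conversely, let $f=me$ be invertible. Then $ef^{-1}m$ is a comparison from $(m,e)$ to itself, so it is the identity. Hence $e$ and $m$ are invertible in $P(X)$, with inverses $f^{-1}m$ and $ef^{-1}$.

Factor $e^{-1}=hu$ and $m^{-1}=kv$. Then $h$ is a comparison $(h,ue)\to(1,1)$, and $v$ is a comparison $(1,1)\to(mk,v)$. So $h,v\in E\cap M$, which gives $e^{-1}\in E$ and $m^{-1}\in M$.

By Step 3, $e$ is therefore an invertible vertical arrow of $X$, and $m$ is an invertible horizontal arrow. Axioms (I2) and (I1) supply squares $(1,g)\Rightarrow(1,e)$ and $(1,m)\Rightarrow(1,w)$. Thus $e=g\in M$ and $m=w\in E$, and so $f\in E\cap M$.

Steps 1 and 4 show that $D$ and $\mathrm{Cnr}=P$ are functors between the stated categories. Steps 2 and 3 give the natural isomorphisms $\mathrm{Cnr}\circ D\cong 1$ and $1\cong D\circ\mathrm{Cnr}$. ∎

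## 5. A smaller set of axioms

This section is not needed for the theorem.

**Corollary.** *A double category $X$ is a factorization double category if and only if it satisfies (F), (I), (JM) and the existence clause of (B1).*

*Proof.* Only sufficiency needs proof. The Lemma and Steps 3 and 4 use (B) only through the existence clause of (B1) and statement (2). If we derive (2), then $X\cong D(P(X))$ with $P(X)$ an orthogonal factorization system, and Step 1 gives all the axioms.

The squares with identity right edge form a category under $\circ$. As shown in the proof of Lemma (b), each of its morphisms has a left inverse, so it is a groupoid. In particular, any square $\varepsilon:(1,h)\Rightarrow(h',\theta)$ is invertible, and hence so is $\theta$.

By (I2), there is a square $\mu:(1,\psi)\Rightarrow(1,\theta^{-1})$. The squares $\varepsilon^{-1}$ and $1_h*\mu$ have the same left, right and bottom edges, so they are equal by (I2). The interchange law now gives $\varepsilon=1_h*\mu^{-1}$, and $\mu^{-1}$ is a core square. ∎
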